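# A short proof of quasisymmetric rigidity for multicritical circle maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estevez and de Faria proved that a conjugacy between two $C^3$ multicritical circle maps without periodic points is quasisymmetric if it matches their critical points. We give a short proof that assumes only Poincaré's semiconjugacy and basic facts on continued fractions. The theorem follows from one formula, which gives the scaling ratios at every point of the circle in combinatorial terms. The proof also works for $C^2$ maps.

## 1. Introduction

In this paper, a *multicritical circle map* is an orientation-preserving $C^1$ homeomorphism $f$ of $\mathbb R/\mathbb Z$ whose critical set is finite and nonempty, and which is $C^2$ off that set. Near each critical point $c$ we require:

* **(H1)** $f'(x)/|x-c|^{s-1}$ lies between two positive constants, for some real $s=s(c)>1$;
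* **(H2)** $(f')^{-1/2}$ is convex on each side of $c$.

Conditions of this type go back to Yoccoz [Y]. For a $C^3$ map, $((f')^{-1/2})''=-\frac12(f')^{-1/2}Sf$, where $Sf$ is the Schwarzian derivative. So (H2) says that $Sf\le0$ near $c$, and our class contains all the maps of [EF, §2.2].

**Theorem A.** *Let $f,g$ be multicritical circle maps with the same irrational rotation number and the same number of critical points. Let $h$ be a homeomorphism with $h\circ f=g\circ h$ that maps each critical point of $f$ to a critical point of $g$. Then $h$ is quasisymmetric: for some $K$, its lift satisfies*
$$K^{-1}\le \frac{h(x+t)-h(x)}{h(x)-h(x-t)}\le K\qquad(x\in\mathbb R,\ t>0).$$

The exponents need not be integers, and they need not agree at corresponding critical points.

### Previous results

Yoccoz [Y] proved that such maps are conjugate to rotations. Herman [H], using Świątek's cross-ratio inequality [S], proved the real a priori bounds, which settle rotation numbers of bounded type. For $C^3$ maps with one critical point, Theorem A is due to Yoccoz; see [FM, Corollary 4.6].

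The general $C^3$ case is the main theorem of Estevez and de Faria [EF]. With Guarino, they later showed that the constant is asymptotically universal [EFG], a refinement we do not address. An early version of [CvS] proposed a complex-analytic approach for integer exponents, but the posted version refers to [EF] for this case.

To my knowledge, the proof in [EF] is the simplest one previously available. After establishing the real bounds, it proceeds as follows.

1. It compares the dynamical partitions of different critical points and cuts their atoms into "critical spots" and "bridges".
2. It uses Koebe's distortion principle to show that return maps have negative Schwarzian derivative.
3. It applies Yoccoz's lemma on almost parabolic maps, quoted from [FM, Appendix B].
4. It builds balanced decompositions of the bridges and, from them, a "fine grid".
5. It proves a quasisymmetry criterion for fine grids.

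Because of steps 2 and 3, the $C^3$ hypothesis is described in [EF] and [FG2] as unavoidable with existing methods.

### What is new

We replace these five steps by one estimate with a direct proof. Write $f$ also for the lift with rotation number $\rho\in(0,1)$, and let $\mu$ be the invariant probability measure, lifted to $\mathbb R$. Let $p_n/q_n$ be the convergents of $\rho$, starting from $p_0/q_0=0/1$, and put
$$\theta_n=|q_n\rho-p_n|,\qquad F_n=f^{q_n}-p_n,\qquad u_n(x)=|F_n(x)-x|.$$
Throughout, $[x,y]$ is the closed interval with endpoints $x,y$, in either order.

**Theorem B.** *Let $f$ be a multicritical circle map with irrational rotation number, and let $d_n(x)=\min\{\mu[x,a]:F_{n+1}'(a)=0\}$. Then, up to a factor bounded above and below independently of $n\ge0$ and $x\in\mathbb R$,*
$$r_n(x):=\frac{u_{n+1}(x)}{u_n(x)}\ \asymp\ \Big(1+\frac{d_n(x)}{\theta_{n+1}}\Big)^{-2}.$$

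The conjugacy $h$ preserves the right-hand side, and Theorem A follows in half a page (§6). Theorem B is proved in §5. The main point is that a single function, almost monotone between two consecutive critical points of $F_{n+1}$, forces the graph of $u_{n+1}$ to be comparable to a parabola. This uses no Koebe principle and no third derivatives, which is why $C^2$ suffices (see also §7).

Sections 3 and 4 prove all the a priori bounds we need. Those statements are known, and their proofs are shortened forms of the arguments of Świątek and Herman (compare [EF, §3], [EFG, §3] and [FG1, §4]). For $C^3$ maps, Theorem B is a pointwise form of what the real bounds and Yoccoz's lemma give together. Comparison with a parabola is also a classical idea [GS, FM]. The new contributions are the direct proof of Theorem B, the deduction of Theorem A without partitions or grids, and the lower smoothness.

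## 2. Notation and facts about rotations

We write $X\lesssim Y$ if $X\le CY$ for a constant $C>0$ depending only on $f$ (in §6, on $f,g,h$). We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. The length of an interval $T$ is $|T|$.

We use two classical facts; see [MvS, Chapter I].

* There is a continuous nondecreasing $\pi:\mathbb R\to\mathbb R$ with $\pi(x+1)=\pi(x)+1$ and $\pi\circ f=\pi+\rho$ (Poincaré). The measure $\mu$ is given by $\mu(T)=|\pi(T)|$.
* The numbers $q_n\rho-p_n$ alternate in sign, $\theta_{n+1}<\theta_n<1$, and $2\theta_{n+2}<\theta_n$. The gaps of the set $\{j\rho+p:0\le j<q_{n+1},\ p\in\mathbb Z\}$ have length $\theta_n$ or $\theta_n+\theta_{n+1}$.

These gap lengths lie in $[\theta_n,2\theta_n)$. Applying $\pi$ therefore gives:

* **(R1)** If $\mu(T)\le3\theta_n$, the intervals $f^jT$, $0\le j<q_{n+1}$, cover each point of the circle at most four times. In particular, their total length is at most $4$.
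* **(R2)** If $\mu(T)\ge2\theta_n$, then for each $x$ the interior of $T$ contains a point $f^j(x)+p$ with $0\le j<q_{n+1}$ and $p\in\mathbb Z$. The same holds with $f^{-j}$ in place of $f^j$.

An *$n$-interval* is an interval $I_n(x)=[x,F_nx]$. It has length $u_n(x)$ and measure $\theta_n$. Its images under the powers of $F_n$ tile the line. The map $f$ and the integer translations send $n$-intervals to $n$-intervals.

## 3. The cross-ratio inequality

For an increasing map $\phi$, let
$$Q_\phi(x,y)=\frac{\phi(y)-\phi(x)}{y-x},\qquad A_\phi(x,y)=\partial_x\log Q_\phi(x,y)=\frac1{y-x}-\frac{\phi'(x)}{\phi(y)-\phi(x)}.$$
If $\phi$ is $C^2$ near $x$ and $\phi'(x)>0$, both extend continuously to $y=x$. Difference quotients multiply under composition, so whenever $(f^k)'(x)>0$,
$$A_{f^k}(x,y)=\sum_{j=0}^{k-1}(f^j)'(x)\,A_f(f^jx,f^jy).\tag{1}$$

Fix $\eta>0$ such that (H1) and (H2) hold within distance $2\eta$ of each critical point. Call an interval $T$ *regular* if $|T|\le\eta$ and its interior contains no critical point of $f$.

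**Lemma 1.**

(a) *Every interval $T$ satisfies $\max_Tf'\lesssim|fT|/|T|$.*

(b) *There is a nondecreasing function $\omega\ge0$, with $\omega(t)\to0$ as $t\to0$, such that for every regular $T$, every $x\in\operatorname{int}T$ and all $y\le y'$ in $T$,*
$$A_f(x,y')-A_f(x,y)\le\omega(|T|).$$

*Proof.* If $|T|>\eta$, then $|fT|/|T|\gtrsim1$ by periodicity and compactness, and (a) follows. So let $|T|\le\eta$.

Suppose first that $T$ stays at distance at least $\eta$ from the critical set. Then $f'\asymp1$ on $T$, which gives (a). The pairs $(x,y)$ lying in such intervals form a compact set modulo integer translations. Near this set, $Q_f(x,y)=\int_0^1f'((1-t)x+ty)\,dt$ is positive and $C^1$. So $A_f$ is uniformly continuous on the set, and we let $\omega$ be its modulus of continuity.

Otherwise $T$ lies within $2\eta$ of a critical point $c$. Let $\delta=\max_T|x-c|$. On at least a quarter of $T$ we have $|x-c|\ge\delta/2$. By (H1), $|fT|/|T|\gtrsim\delta^{s-1}\gtrsim\max_Tf'$, which is (a).

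If this $T$ is regular and $x\ne y$ are interior points, (H2) gives
$$Q_f(x,y)\ge\int_0^1\big((1-t)f'(x)^{-1/2}+tf'(y)^{-1/2}\big)^{-2}dt=\sqrt{f'(x)f'(y)}.$$
Hence
$$\partial_yA_f(x,y)=\frac1{(y-x)^2}\Big(\frac{f'(x)f'(y)}{Q_f(x,y)^2}-1\Big)\le0.$$
Since $A_f(x,\cdot)$ is continuous on $T$, it is nonincreasing there, and (b) holds. ∎

For three consecutive intervals $L,M,R$, define
$$\operatorname{cr}(L,M,R)=\frac{|L|}{|L|+|M|}\cdot\frac{|R|}{|R|+|M|}.$$
Note that $\operatorname{cr}(L,M,R)\gtrsim1$ if and only if $|L|\gtrsim|M|$ and $|R|\gtrsim|M|$.

**Lemma 2** (Świątek). *If $T=L\cup M\cup R$ satisfies $\mu(T)\le3\theta_n$, and $0\le k\le q_{n+1}$, then*
$$\operatorname{cr}(f^kL,f^kM,f^kR)\lesssim\operatorname{cr}(L,M,R).$$

*Proof.* Let $x_1<x_2<x_3<x_4$ be the endpoints of the three intervals. One application of $f$ multiplies $\operatorname{cr}$ by
$$\kappa=\frac{Q_f(x_1,x_2)}{Q_f(x_1,x_3)}\cdot\frac{Q_f(x_3,x_4)}{Q_f(x_2,x_4)}.$$
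By Lemma 1(a), always $\kappa\lesssim1$. If $T$ is regular, Lemma 1(b) gives
$$\log\kappa=\int_{x_2}^{x_3}\big(A_f(x,x_4)-A_f(x,x_1)\big)\,dx\le\omega(\eta)|T|.$$
Apply these bounds to each $f^jT$, $0\le j<k$, and multiply. By (R1), these intervals have total length at most $4$. At most $4N+4/\eta$ of them are not regular, where $N$ is the number of critical points. So the product is bounded. ∎

## 4. A priori bounds

**Lemma 3.** *Every $n$-interval $I$ satisfies $|F_nI|\asymp|I|$.*

*Proof.* Write $F=F_n$ and $\beta(I)=\operatorname{cr}(F^{-1}I,I,FI)$. It suffices to show that $\beta(I)\gtrsim1$ for all $n$-intervals $I$. By Lemma 2,
$$\beta(I)\gtrsim\beta(f^kI+p)\qquad(0\le k\le q_{n+1},\ p\in\mathbb Z).$$

Let $M$ be a shortest $n$-interval. Then
$$\beta(F^{-2}M)\gtrsim\beta(F^{-1}M)\gtrsim\beta(M)\ge\tfrac14,$$
so $|F^{-2}M|\lesssim|F^{-1}M|\lesssim|M|$.

Given $x$, (R2) provides a point $y=f^j(x)+p$ in $F^{-2}M\cup F^{-1}M$, with $0\le j<q_{n+1}$. The interval $I_n(y)$ lies in $F^{-2}M\cup F^{-1}M\cup M$, so its length is $\lesssim|M|$. Its two neighbours $F^{\pm1}I_n(y)$ have length at least $|M|$. Hence $\beta(I_n(x))\gtrsim\beta(I_n(y))\gtrsim1$. ∎

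We record three consequences. The signs and sizes of the numbers $q_n\rho-p_n$ give
$$I_{n+1}(x)\subset F_n^{-1}I_n(x),\qquad I_{n+2}(x)\cup F_{n+2}I_{n+2}(x)\subset I_n(x).$$
By Lemma 3, $u_{n+1}\lesssim u_n$ and $u_{n+2}\le\gamma^2u_n$ for a constant $\gamma\in(0,1)$. Therefore
$$u_m(x)\lesssim\gamma^{m-n}u_n(x)\qquad(m\ge n).\tag{2}$$

Next, for every interval $T$ and every $x\in T$,
$$\mu(T)\le2\theta_n\ \Rightarrow\ |T|\lesssim u_n(x),\qquad\quad \mu(T)\ge\theta_n\ \Rightarrow\ |T|\gtrsim u_n(x).\tag{3}$$
The first implication follows from Lemma 3, because $T\subset[F_n^{-3}x,F_n^3x]$. Together with (2), it shows that an interval of measure zero is a point. So $\pi$ is a homeomorphism (this is Yoccoz's theorem), and the $n$-intervals are exactly the intervals of measure $\theta_n$. For the second implication, choose $y$ with $x\in I_n(y)\subset T$. Then $I_n(x)\subset I_n(y)\cup F_nI_n(y)$, so $u_n(x)\lesssim u_n(y)\le|T|$.

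Finally, applying (3) to an interval of measure $2\theta_n$ that contains $x$ and $y$ gives
$$u_n(x)\asymp u_n(y)\qquad\text{if }\mu[x,y]\le2\theta_n.\tag{4}$$

**Lemma 4.**

(a) *For all $x$ and $0\le k\le q_{n+1}$,*
$$(f^k)'(x)\lesssim\frac{u_n(f^kx)}{u_n(x)}\qquad\text{and}\qquad r_n(f^kx)\lesssim r_n(x).$$

(b) *If $a$ is a critical point of $F_{n+1}$, then $r_n(a)\asymp1$.*

*Proof.* (a) Let $L\ni x$ be an interval with $\mu(L)\le\theta_n$, and let $M,R$ be the two consecutive $n$-intervals that follow it on the right. By (3) and (4), $|L|\lesssim|M|\asymp|R|\asymp u_n(x)$. So $\operatorname{cr}(L,M,R)\asymp|L|/u_n(x)$. The same applies to the images under $f^k$, and Lemma 2 becomes
$$\frac{|f^kL|}{u_n(f^kx)}\lesssim\frac{|L|}{u_n(x)}.$$
Shrinking $L$ to $x$ gives the first inequality. Taking $L=I_{n+1}(x)$ gives the second.

(b) For some $0\le j<q_{n+1}$, the point $c=f^j(a)$ is a critical point of $f$. Let $s$ be its exponent. By (H1), $|f(y)-f(c)|\asymp|y-c|^s$ for $|y-c|\le1$, so $r_n(fc)\asymp r_n(c)^s$. Also $r_n(a)\asymp r_n(F_{n+1}a)$, by (4) at levels $n$ and $n+1$. Using periodicity and applying (a) twice, we get
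$$r_n(a)\asymp r_n(f^{q_{n+1}}a)\lesssim r_n(fc)\asymp r_n(c)^s\lesssim r_n(a)^s.$$
Since $s>1$, this forces $r_n(a)\gtrsim1$. The upper bound is (2). ∎

## 5. Proof of Theorem B

For each fixed $n$, both sides of the formula are positive, continuous and periodic in $x$. We may therefore assume that $n$ is large.

Write $F=F_{n+1}$ and $u=u_{n+1}=|F-\mathrm{id}|$. Let $a<b$ be consecutive critical points of $F$. We prove the formula on $T=[a,b]$.

By (R2), applied to the backward orbit of a critical point of $f$, we have $\mu(T)<2\theta_n$. Put $\lambda=u_n(a)$. By (4), $u_n\asymp\lambda$ on $T\cup FT$. Then (2), (3) and Lemma 4 give
$$|T|\lesssim\lambda,\qquad u\lesssim\lambda\ \text{ and }\ F'\lesssim1\ \text{ on }T,\qquad u(a)\asymp u(b)\asymp\lambda.\tag{5}$$

### Step 1: $u$ is comparable to a parabola

Let $z$ be a point where $u|_T$ is smallest. We claim that
$$u(x)\asymp u(z)+\frac{(x-z)^2}{\lambda}\qquad(x\in T).\tag{6}$$

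Suppose that some endpoint $e\in\{a,b\}$ satisfies $u(z)\ge u(e)/2$ or $\mu[z,e]\le\theta_{n+1}$. Then $u(z)\asymp\lambda$, by (5) and by (4) at level $n+1$. In this case both sides of (6) are $\asymp\lambda$.

We may thus assume that $u(z)<u(e)/2$ and $\mu[z,e]>\theta_{n+1}$ for both endpoints. Then $z$ is an interior minimum, so $F'(z)=1$. Consider
$$A(x):=A_F(z,x)=\frac1{x-z}-\frac1{Fx-Fz}=\pm\frac{u(x)-u(z)}{(x-z)(Fx-Fz)},\tag{7}$$
where $\pm$ is the constant sign of $F-\mathrm{id}$. We show that $|A|\asymp1/\lambda$ on $T$.

*At the endpoints.* For $e\in\{a,b\}$, the intervals $[z,e]$ and $[Fz,Fe]$ have measure between $\theta_{n+1}$ and $2\theta_n$. Since $u(Fe)\asymp u(e)\asymp\lambda$, (3) at levels $n$ and $n+1$ shows that both have length $\asymp\lambda$. Also $u(e)-u(z)\asymp\lambda$. By (7), $A(a)$ and $A(b)$ have the same sign, and
$$|A(a)|\asymp|A(b)|\asymp1/\lambda.$$

*Between the endpoints.* The intervals $f^jT$, $0\le j<q_{n+1}$, have no critical point of $f$ in their interiors. By (2) and (3), their lengths are at most $C\gamma^n$ for a constant $C$. So they are regular for large $n$. By Lemma 4(a) and (R1),
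$$\sum_{j<q_{n+1}}(f^j)'(z)\lesssim\frac1\lambda\sum_{j<q_{n+1}}|f^jI_n(z)|\le\frac4\lambda.$$
Now (1) and Lemma 1(b) give $A(x')-A(x)\le\varepsilon_n/\lambda$ for all $x\le x'$ in $T$, where $\varepsilon_n$ is a constant multiple of $\omega(C\gamma^n)$. In particular,
$$A(b)-\frac{\varepsilon_n}{\lambda}\le A(x)\le A(a)+\frac{\varepsilon_n}{\lambda}\qquad(x\in T).$$
Since $\varepsilon_n\to0$, we obtain $|A|\asymp1/\lambda$ on $T$ for all $n$ beyond a threshold depending only on $f$.

It follows that
$$\frac{x-z}{Fx-Fz}=1-(x-z)A(x)\lesssim1.$$
Together with $F'\lesssim1$, this gives $|Fx-Fz|\asymp|x-z|$. Substituting in (7), we find $u(x)-u(z)\asymp(x-z)^2/\lambda$. This proves (6).

### Step 2: counting the steps to an endpoint

On $T$, define
$$w(x)=\sqrt{u(z)/\lambda}+|x-z|/\lambda.$$
By (5) and (6),
$$u\asymp\lambda w^2,\qquad r_n\asymp w^2,\qquad w(a)\asymp w(b)\asymp1.$$

By (3), $\int_Jdy/u(y)\asymp1$ for every $(n+1)$-interval $J$. Given $x\in T$ and $e\in\{a,b\}$, cut $[x,e]$ into $\lfloor\mu[x,e]/\theta_{n+1}\rfloor$ such intervals and a part of one more. This gives
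$$1+\frac{\mu[x,e]}{\theta_{n+1}}\ \asymp\ 1+\int_{[x,e]}\frac{dy}{u(y)}\ \asymp\ \frac1{w(e)}+\int_{[x,e]}\frac{dy}{\lambda w(y)^2}.$$

Since $|w'|=1/\lambda$ away from $z$, the last integral is the total variation of $1/w$ on $[x,e]$. So the right-hand side is at least $1/w(x)$ for both endpoints. It equals $1/w(x)$ for an endpoint $e$ with $x\in[z,e]$. Taking the minimum over the two endpoints,
$$1+\frac{d_n(x)}{\theta_{n+1}}\asymp\frac1{w(x)}\asymp r_n(x)^{-1/2}.$$
This is Theorem B. ∎

## 6. Proof of Theorem A

The map $h$ preserves orientation, since otherwise $\rho\equiv-\rho\pmod1$. Choose lifts with $h\circ f=g\circ h$. Then $\pi\circ h^{-1}$ conjugates $g$ to the translation by $\rho$. So $h$ carries the invariant measure and the $n$-intervals of $f$ to those of $g$.

The two critical sets have the same cardinality on the circle, so $h$ maps one onto the other. The same then holds for the critical sets of $f^{q_{n+1}}$ and $g^{q_{n+1}}$. Hence $d^g_n(hx)=d^f_n(x)$, where superscripts indicate the map.

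Let
$$D_n(x)=\frac{|hI_n(x)|}{|I_n(x)|}=\frac{u^g_n(hx)}{u^f_n(x)}.$$
Then $D_{n+1}(x)/D_n(x)=r_n^g(hx)/r_n^f(x)$. Theorem B, applied to both maps, gives
$$D_{n+1}(x)\asymp D_n(x).\tag{8}$$

Say that an interval $T$ has *level* $n$ if $\theta_{n+1}<\mu(T)\le\theta_n$. For such an interval,
$$|hT|\asymp D_n(x)\,|T|\qquad(x\in T).\tag{9}$$
Indeed, $T$ is a finite union of intervals $I_{n+1}(y)$ that cover each point at most twice. The map $h$ multiplies the length of each by $D_{n+1}(y)$. By (8), and by (4) for both maps, $D_{n+1}(y)\asymp D_n(y)\asymp D_n(x)$. Summing gives (9).

Choose $t_0>0$ so that every interval of length $t_0$ has measure at most $\theta_0$. Let $0<t\le t_0$, and let $n\le m$ be the levels of $[x-t,x]$ and $[x,x+t]$, in some order. By (3),
$$u^f_{n+1}(x)\lesssim t\lesssim u^f_m(x).$$
By (2), $m-n$ is therefore bounded by a constant. So $D_m(x)\asymp D_n(x)$ by (8), and (9) gives
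$$h(x+t)-h(x)\ \asymp\ D_n(x)\,t\ \asymp\ h(x)-h(x-t).$$
For $t\ge t_0$, both increments are $\asymp t$ by periodicity and compactness. Hence $h$ is quasisymmetric. ∎

## 7. A remark on $C^2$ maps

This section is not needed for the theorem of [EF]. Put $P_s(y)=y|y|^{s-1}$. A critical point $c$ of a $C^r$ map is often called *non-flat* if $f=f(c)+P_s\circ\phi$ near $c$, where $s>1$ and $\phi$ is a local $C^r$ diffeomorphism with $\phi(c)=0$. For $r\ge3$ this implies (H1) and (H2), since $Sf=S\phi-\frac{s^2-1}2(\phi'/\phi)^2$. For $r=2$, a change of coordinates gives the same conclusion.

**Corollary.** *Theorem A holds for $C^2$ circle homeomorphisms that have at least one critical point and whose critical points are all non-flat.*

*Proof.* If $\chi$ is an increasing local $C^2$ diffeomorphism fixing $0$, then so is $P_s^{-1}\circ\chi\circ P_s$. Indeed, its derivative at $x$ is $\chi'(y)(\chi(y)/y)^{1/s-1}$ with $y=P_s(x)$, which is a positive $C^1$ function of $x$.

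At each critical value $v$ that is not a critical point, take the chart $\psi_v(x)=x-v$. There are no periodic points, so we can work backwards and define, at each critical point $c$,
$$\psi_c=P_{s(c)}^{-1}\circ\psi_{f(c)}\circ f.$$
By the first paragraph, these are $C^2$ charts.

Choose a $C^2$ circle diffeomorphism $H$ equal to $p+\psi_p$ near each of these finitely many points $p$. Near each critical point $c$, the map $H\circ f\circ H^{-1}$ equals $f(c)+P_{s(c)}(x-c)$, so it satisfies (H1) and (H2). Do the same for $g$. Composition with diffeomorphisms preserves quasisymmetry, so Theorem A applies. ∎
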